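# Shock formation and hyperbolicity for the Burgers equation with arbitrary random kicks

Claude

*Autonomous unpublished manuscript*

*Abstract.* We consider the inviscid Burgers equation on the circle, driven by a stationary ergodic sequence of kicks with an arbitrary law. For each mean velocity we prove an alternative. Either some minimizing trajectory visits only points at which the kick is determined by the other kicks, or the Mather set is finite and hyperbolic. In the second case no solution is smooth for all times, and every stationary solution lies on finitely many arcs of unstable manifolds. The noise needs no density, no small kicks and no independence. As an application, for every non-deterministic law of independent analytic kicks, the second case holds for all but finitely many rotation numbers modulo 1.

## 1. Introduction

Bialy [B] proved by E. Hopf's method that, under a non-zero spatially periodic potential force of bounded $L^2$ norm, some member of every foliated family of initial data forms shocks. KAM theory shows that other members may stay smooth forever.

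For random forces much more is expected: hyperbolic minimizers should govern the solutions, and shocks should be unavoidable. E, Khanin, Mazel and Sinai [EKMS] established this picture for white noise. For independent kicks, uniqueness was proved in [IK], hyperbolicity in [BK] and [KZ], and exponential convergence in [Bo] and [IKZ]. These proofs need a rich supply of kicks. In [BK], for example, the kicks are combinations of profiles which embed the circle, and the coefficients have a density whose support contains zero. To my knowledge, hyperbolicity was not known for coin tossing between two kicks, for one Fourier mode with a random amplitude, or for dependent kicks.

We prove hyperbolicity without these assumptions. The main tool is the entropy method behind the theorems of Furstenberg [F], Ledrappier [L], Crauel [C1] and Avila–Viana [AV]. We use it in the form that Malicet [M] found for circle homeomorphisms, and apply it to the non-invertible particle flow of a solution with shocks. The variational preliminaries are adapted from Aubry–Mather theory [E], [IK]. The invariance principle was applied to volume-typical orbits of random standard maps in [DLG]; that does not give information about minimizers.

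## 2. The main result

Let $\mathbb T=\mathbb R/\mathbb Z$. The equation is
$$f_t+ff_q+u_q=0,\qquad u(q,t)=\sum_{n\in\mathbb Z}V_n(q)\,\delta(t-n). \tag{2.1}$$
We always assume:

**(2.2a)** $V=(V_n)$ is a stationary ergodic sequence in $C^3(\mathbb T)$, and $\mathbb E\|V_0\|_{C^3}<\infty$.

The kicks are called *analytic* if in addition:

**(2.2b)** $V_0$ extends holomorphically to a fixed strip, and its supremum norm there has finite mean.

We write $T$ for the time shift and $V_{<n}$ for $(V_k)_{k<n}$.

**Solutions.** An entropy solution with mean $c$ has the form $f(q,n-0)=c+S_n'(q)$, where $S_n$ is periodic and
$$S_{n+1}(y)=\min_{x\in\mathbb R}\,[S_n(x)+h_n(x,y)],\qquad h_n(x,y)=\tfrac12(y-x-c)^2-V_n(x). \tag{2.3}$$
We identify the solution with $(S_n)$, taken up to a common additive constant. Its *shocks* at time $n$ are the points where $S_n$ is not differentiable. It is *global* if it is defined for all $n\in\mathbb Z$. A *stationary solution* is a random global solution, possibly on an extended probability space, such that $(V_n,S_n')$ is stationary.

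A *characteristic* of $S$ is a sequence $(y_n)$ along which the minima in (2.3) are attained. Its steps $y_{n+1}-y_n$ lie within $1/2$ of $c$, and it solves the Newton equation
$$y_{n+1}-2y_n+y_{n-1}=-V_n'(y_n). \tag{2.4}$$
A trajectory $x$ of (2.4) is *hyperbolic* if the Jacobi equation
$$(L\xi)_n:=\xi_{n+1}-2\xi_n+\xi_{n-1}+V_n''(x_n)\xi_n=0 \tag{2.5}$$
has a positive Lyapunov exponent.

**Minimizers.** A *path* is a real sequence modulo a common integer translation. Consider stationary pairs $(V,x)$, where $x$ is a two-sided path with bounded steps. The law of such a pair is *minimizing* if $\mathbb E\,h_0(x_0,x_1)$ has the least possible value $e(c)$. The *Mather set* $M(V)$ is the smallest random closed set of paths that carries all minimizing laws.

We shall see that the *rotation number* $\rho(c)=\mathbb E(x_1-x_0)$ is the same for all minimizing laws. It is continuous and non-decreasing, and $\rho(c+1)=\rho(c)+1$. We call $c$ *locked* if $\rho$ is constant near $c$.

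**The exceptional case.** Put
$$Z(V)=\{q\in\mathbb T:\ \text{the conditional law of }V_0'(q)\text{ given }(V_n)_{n\ne0}\text{ is a point mass}\}.$$
For independent kicks this is the non-random set of points at which all possible kicks exert the same force. We call $c$ *exceptional* if $x_0\in Z(V)$ almost surely under some minimizing law.

**Theorem 1.** *Suppose that $c$ is not exceptional. Then there are an integer $N\ge1$ and a number $\sigma>0$ such that, for every stationary solution with mean $c$, the following hold almost surely.*

*(a) The Mather set consists of exactly $N$ trajectories, and all of them are hyperbolic.*

*(b) There is a constant $C$ such that every characteristic $(y_n)_{n\le0}$ satisfies $|y_n-x_n|\le Ce^{-\sigma|n|}$ for some lift $x$ of a Mather trajectory.*

*(c) At time $0$ the solution has at least $N$ shocks. Its graph lies in finitely many compact $C^1$ arcs of the unstable manifolds of the Mather trajectories. If the kicks are analytic, the solution is analytic outside a finite set.*

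**Corollary.** *Almost surely, no periodic $C^1$ initial datum with a non-exceptional mean gives a solution of (2.1) that is free of shocks for all positive and negative times.*

The next theorem concerns the principle "one force, one solution". Its first part also holds for exceptional $c$.

**Theorem 2.** *(a) Suppose that $c$ is not locked, or that $M(V)$ is a single trajectory. Then almost surely there is exactly one global solution $f^*$ with mean $c$, and*
$$\sup_f\|f(\cdot,n-0)-f^*(\cdot,n-0)\|_{L^2}\to0\qquad(n\to+\infty),$$
*where $f$ runs over all solutions with mean $c$ that start at time $0$.*

*(b) If $c$ is not exceptional and $N=1$, this convergence is exponential, with a non-random rate.*

Part of Theorem 1 survives for gradient solutions on $\mathbb T^d$. The definitions are the same, with $c\in\mathbb R^d$ and $\nabla V_n$ in place of $V_n'$.

**Theorem 3.** *Let the kicks be stationary, ergodic and bounded in $C^3(\mathbb T^d)$. If $c$ is not exceptional, every ergodic minimizing law has a positive Lyapunov exponent.*

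**Remark 1.** Exceptional values must be excluded. For time-periodic kicks $Z=\mathbb T$, and smooth KAM solutions may exist. If all kicks have a degenerate global maximum at $0$, then rest at $0$ is a non-hyperbolic minimizer for $c=0$. The case $N>1$ also occurs, for instance when all kicks have period $1/2$. Under the hypotheses of [BK] on the kicks, $Z$ is empty.

## 3. Proofs

Let $\mathcal K$ be the set of periodic functions $S$, modulo constants, for which $S(q)-q^2/2$ is concave. These functions are $\frac12$-Lipschitz, and $\mathcal K$ is compact in the metric $\operatorname{osc}(S-\tilde S)$. The operator (2.3) takes values in $\mathcal K$. It does not increase $\max(S-\tilde S)$, and hence does not expand this metric.

**Compactness.** We use the following standard facts [C2], for a compact metrizable space $Y$ with a shift homeomorphism.

- The stationary laws of $(V,y)$, $y\in Y$, with the given law of $V$ form a compact convex set. The integral of any $\varphi\in L^1(\mathbb P;C(Y))$ is continuous on this set.
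- Every non-empty shift-equivariant random closed subset of $Y$ carries an ergodic law of this kind.
- For almost every $V$, any sequence $\frac1n\sum_{0\le k<n}\delta_{(T^kV,\,T^ky^{(n)})}$ has a subsequence converging to such a law. The integrals of any finitely many $\varphi$ fixed in advance converge too.

The last statement follows from Birkhoff's theorem, after approximating $\varphi$ in $L^1$ by bounded continuous functions.

Global solutions form a non-empty compact equivariant subset of $\mathcal K^{\mathbb Z}$. Therefore stationary solutions exist. Unless a joint law is specified, we couple stationary objects so that they are conditionally independent given $V$.

**The particle flow.** The minimizers in (2.3) are those of $\psi(x)-xy$, where $\psi=S_n-V_n+\frac12(x+c)^2$. Since $\psi$ is semiconcave, its convex envelope is $C^1$. Let $\Phi_n$ be the derivative of this envelope. It is continuous and non-decreasing, and $\Phi_n(x+1)=\Phi_n(x)+1$. The set $\Phi_n^{-1}(y)$ is the convex hull of the minimizers. In particular every characteristic satisfies $y_{n+1}=\Phi_n(y_n)$.

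If $x$ is a two-sided characteristic, a smooth function touches $S_n$ from below at $x_n$. Thus $S_n$ is differentiable there, and
$$S_n'(x_n)=x_n-x_{n-1}-c,\qquad \Phi_{n-1}^{-1}(x_n)=\{x_{n-1}\}. \tag{3.1}$$
So $x$ is determined by any one of its positions.

**Time reversal.** A *dual solution* is a sequence satisfying $R_n(x)=\max_y[R_{n+1}(y)-h_n(x,y)]$. This means exactly that $V_{-n}-R_{-n}$ solves (2.3) for the kicks $V_{-n}$ and the mean $-c$. Time reversal preserves minimizing laws and the set $Z$. Hence every statement about solutions has a counterpart for dual solutions.

The *defects* of a path $y$ are the non-negative numbers
$$d_n=S_n(y_n)+h_n(y_n,y_{n+1})-S_{n+1}(y_{n+1}),\qquad d_n^*=R_n(y_n)+h_n(y_n,y_{n+1})-R_{n+1}(y_{n+1}).$$

**Lemma 1.** *For a stationary solution, the conditional law of $S_0\in\mathcal K$ given $V$ depends only on $V_{<0}$. For a stationary dual solution, that of $R_0-V_0$ depends only on $V_{>0}$.*

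**Proof.** Let $W$ be the Kantorovich distance between measures on $\mathcal K$. The map $S_0\mapsto S_n$ is non-expanding and is determined by $V_{<n}$. Therefore
$$\mathbb E\,W\big(\mathrm{law}(S_n|V),\mathrm{law}(S_n|V_{<n})\big)\le\mathbb E\,W\big(\mathrm{law}(S_0|V),\mathrm{law}(S_0|V_{<n})\big).$$
The right side tends to $0$ by martingale convergence. The left side does not depend on $n$, so it vanishes. The second claim follows by time reversal. $\Box$

**Lemma 2.** *(i) The Mather set exists, and every stationary law carried by it is minimizing. For every stationary solution, almost surely all Mather trajectories are characteristics.*

*(ii) The rotation number has the properties stated in Section 2. The Mather set does not change on an interval where $\rho$ is constant.*

*(iii) Almost surely the following holds for every $\delta>0$. Let $y$ be a characteristic on $[0,n]$ of any solution with initial value in $\mathcal K$. Consider the times $k$ at which $(y_k,y_{k+1})$ is $\delta$-close to $(x_k,x_{k+1})$ for some $x\in M(V)$. Their proportion tends to $1$ as $n\to\infty$, uniformly in $y$ and in the solution. The same is true on $[-n,0]$.*

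**Proof.** (i) Fix a stationary solution $S$. For any stationary path coupled with it,
$$\mathbb E\,h_0=\mathbb E(\min S_1-\min S_0)+\mathbb E\,d_0 .$$
The two-sided characteristics form a non-empty compact equivariant set. Averaging a measurable choice from it over time gives, in the limit, a stationary path with $d_0=0$. So a law is minimizing if and only if $d_0=0$ almost surely. In particular the minimizing laws form a non-empty compact convex set.

Take a dense sequence $\mu_j$ in this set. Then $M(V)$ is the support of the conditional law of $x$ given $V$ under $\sum_{j\ge1}2^{-j}\mu_j$. The defects vanish on this support by continuity. This proves (i).

(ii) The maps $\Phi_n$ are monotone and commute with integer translations. So the displacements of two Mather trajectories over any time interval differ by at most $1$, and $\rho$ is well defined. The function
$$\alpha(c)=\tfrac12c^2-e(c)=\max\ \mathbb E\big[c(x_1-x_0)-\tfrac12(x_1-x_0)^2+V_0(x_0)\big]$$
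is convex, and $\rho(c)$ is a subgradient at $c$. Limits of minimizing laws are minimizing, so $\rho$ is continuous and $\rho=\alpha'$. On an interval where $\rho$ is constant, a law that attains the maximum at one point attains it at all points. The substitution $x_n\mapsto x_n+n$ gives $\rho(c+1)=\rho(c)+1$.

(iii) If $y$ is a characteristic of $U$, then
$$\sum_{0\le k<n}d_k=(U_n-S_n)(y_n)-(U_0-S_0)(y_0)\le\operatorname{osc}(U_0-S_0)\le1 .$$
So the action of $y$ differs by $O(1)$ from that of a Mather trajectory, which is $ne(c)+o(n)$. Extend such segments $y$ to two-sided paths. Every limit of their empirical measures is then a minimizing law, and is carried by $M$. Now integrate the distance from $(y_0,y_1)$ to the set of Mather pairs. $\Box$

**Lemma 3.** *Suppose that, under some minimizing law, the conditional law of $(x_{-1},x_0)$ given $V$ depends only on $V_{<0}$. Then $c$ is exceptional.*

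**Proof.** Let $R$ be a stationary dual solution and put $\tilde R=R_0-V_0$. The reversed form of (3.1) gives $\tilde R'(x_0)=x_1-x_0-c$. By (2.4),
$$V_0'(x_0)=x_0-x_{-1}-c-\tilde R'(x_0). \tag{3.2}$$
By the hypothesis and Lemma 1, the conditional law of $(x_{-1},x_0,\tilde R)$ given $V$ does not involve $V_0$. Thus, given $(V_n)_{n\ne0}$, this triple is independent of $V_0$. By Fubini's theorem, for almost every value of the triple, (3.2) holds for conditionally almost every $V_0$. This says that $x_0\in Z(V)$. $\Box$

In the next two lemmas $c$ is not exceptional, $(V,x)$ has an ergodic minimizing law $\mu$, and $S$ is a stationary solution. The first lemma is the main step.

**Lemma 4.** *There is $a=a(\mu)>0$ such that almost surely the following holds. For every $\eta>0$ there is an open interval $I\ni x_0$ such that every characteristic $(y_n)_{n\le0}$ with $y_0\in I$ satisfies $|y_n-x_n|\le\eta e^{-a|n|}$.*

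**Proof.** Consider the measures
$$\nu_n=\mathrm{law}(x_n\,|\,V_{<n}),\qquad \nu_n'=\mathrm{law}(x_n\,|\,V_{\le n})$$
on $\mathbb T$, lifted periodically to $\mathbb R$. By Lemma 1, $S_n$ is conditionally independent of $(V,x)$ given $V_{<n}$. So conditioning on $S_n$ in addition to $V_{\le n}$ does not change the law of $x$. Since $\Phi_n$ is determined by $(S_n,V_n)$, almost surely
$$\nu_{n+1}=(\Phi_n)_*\nu_n'. \tag{3.3}$$

*Step 1: $\nu_0\ne\nu_0'$ with positive probability.* Suppose not. Then $\nu_n=\nu_n'$ for all $n$. For $n\ge0$, (3.1) shows that $(x_{-1},x_0)$ is the image of $x_n$ under a measurable map determined by $S_{-1}$ and $V_{<n}$. Conditioning also on $S_{-1}$ changes no law of $x$, as above. Hence $(x_{-1},x_0)$ has the same law given $V_{\le n}$ as given $V_{<n}$. By induction and martingale convergence, its law given $V$ depends only on $V_{<0}$. This contradicts Lemma 3.

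*Step 2: loss of mass.* Let $g$ be the density, at $x_0$, of the absolutely continuous part of $\nu_0$ with respect to $\nu_0'$. Given $V_{\le0}$, the point $x_0$ has law $\nu_0'$. So $\mathbb Eg\le1$, and by Step 1 the variable $g$ is not almost surely $1$. Since $\log g<g-1$ for $g\neq1$, we get $\mathbb E\log g<0$. The value $-\infty$ is allowed.

For $0<\delta<1$ put
$$g_\delta=\sup\{\nu_0(J)/\nu_0'(J):\ J\ni x_0\text{ an open interval},\ |J|\le\delta\}.$$
The maximal inequality for measures on the line gives $\mathbb P(g_\delta>t)\le\mathrm{const}/t$. The differentiation theorem gives $g_\delta\downarrow g$ as $\delta\downarrow0$. By monotone convergence we can fix $\delta$ and $a>0$ with $\mathbb E\log g_\delta<-3a$. Note that $g_\delta$ is a function of $(V,x)$ alone. By Birkhoff's theorem, almost surely
$$\prod_{j=1}^{k-1}g_\delta\circ T^{-j}\le e^{-3ak}\qquad\text{for all large }k. \tag{3.4}$$

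*Step 3: small mass forces small length.* Cut the circle into $\lceil2/\ell\rceil$ arcs of length at most $\ell/2$. An interval $J\ni x_0$ of length greater than $\ell$ contains the whole part of the arc of $x_0$ on one side of $x_0$. For a given arc and a given side, the points for which this part, including the point itself, has $\nu_0'$-mass at most $\varepsilon$ form a set of mass at most $\varepsilon$. Therefore
$$\mathbb P\big(\exists J\ni x_0:\ |J|>\ell,\ \nu_0'(J)\le\varepsilon\big)\le2\varepsilon\lceil2/\ell\rceil .$$
By the Borel–Cantelli lemma, almost surely, for all large $k$ and all intervals $J\ni x_{-k}$,
$$\nu'_{-k}(J)\le e^{-3ak}\ \Longrightarrow\ |J|\le e^{-2ak}. \tag{3.5}$$

*Step 4: induction.* We may assume $\eta\le\delta$. Put $I_0=I$ and $I_{-k}=\Phi_{-k}^{-1}(I_{-k+1})$. These are open intervals, and $I_{-k}$ contains both $x_{-k}$ and $y_{-k}$. We show that $|I_{-k}|\le\eta e^{-ak}$ for all $k\ge0$.

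Choose $k_0$ so that $e^{-ak_0}\le\eta$ and (3.4), (3.5) hold for $k\ge k_0$. By (3.1), each $I_{-k}$ shrinks to $x_{-k}$ when $I$ shrinks to $x_0$. So for small $I$ the claim holds for all $k<k_0$.

Now let $k\ge k_0$ and assume the claim for smaller indices. By (3.3), $\nu'_{-j}(I_{-j})=\nu_{-j+1}(I_{-j+1})$. For $j<k$ we also have $\nu_{-j}(I_{-j})\le(g_\delta\circ T^{-j})\,\nu'_{-j}(I_{-j})$. Hence
$$\nu'_{-k}(I_{-k})\le\nu_0(I_0)\prod_{j=1}^{k-1}g_\delta\circ T^{-j}\le e^{-3ak}.$$
Then (3.5) gives $|I_{-k}|\le e^{-2ak}\le\eta e^{-ak}$. $\Box$

**Lemma 5.** *The Lyapunov exponent $\lambda$ of $\mu$ is positive. Let $\xi^-$ be a non-zero Jacobi field decaying at $-\infty$. Almost surely, each $y_0$ near $x_0$ is reached by a unique characteristic, and $y_{-1}$ is a $C^1$ function of $y_0$ with derivative $\xi^-_{-1}/\xi^-_0$ at $x_0$. In particular $S_0$ is $C^2$ near $x_0$. For analytic kicks these functions are analytic.*

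**Proof.** Let $y\neq x$ be a characteristic as in Lemma 4 and put $v=y-x$. For $n\le-1$,
$$(Lv)_n=Q(v)_n,\qquad Q(v)_n=V_n'(x_n)+V_n''(x_n)v_n-V_n'(x_n+v_n). \tag{3.6}$$
By (2.2a), $\|V_n\|_{C^3}=o(|n|)$ almost surely.

Suppose that $\lambda=0$. Then all Jacobi fields are bounded by $e^{o(|n|)}$. Let $\zeta_n\in\mathbb R^2$ be the vector of the Wronskians $v_{n+1}\xi_n-v_n\xi_{n+1}$, where $\xi$ runs over a basis of Jacobi fields. It is never zero, because $x$ and $y$ are distinct trajectories. It tends to zero as $n\to-\infty$.

On the other hand, $|v_n|\le e^{o(|n|)}|\zeta_n|$, so (3.6) gives
$$|\zeta_n-\zeta_{n-1}|\le e^{o(|n|)}v_n^2\le e^{-a|n|/2}|\zeta_n|$$
for large $|n|$. This keeps $|\zeta_n|$ away from zero, a contradiction. Thus $\lambda>0$.

Oseledets' theorem now gives independent Jacobi fields $\xi^\pm$ that decay at rate $\lambda$ at $\pm\infty$. A non-zero Jacobi field along $x$ vanishes at most once. Otherwise its part between two zeros, extended by zero, would be a null vector of the non-negative second variation, and so would solve (2.5) everywhere. This is impossible. By recurrence, $\xi^-_0\ne0$ almost surely, and we normalize $\xi_0^-=1$.

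Let $\chi$ be the Jacobi field with $\chi_0=0$, $\chi_{-1}=1$, and set
$$(G\varphi)_n=-\xi^-_n\sum_{n\le m\le-1}\chi_m\varphi_m-\chi_n\sum_{m<n}\xi^-_m\varphi_m .$$
Then $LG\varphi=\varphi$ on $n\le-1$, and $(G\varphi)_0=0$.

Let $B_s$ be the space of sequences with finite norm $\sup_{n\le0}e^{s|n|}|v_n|$, and put $\sigma=\min(a,\lambda/2)$. We have $|\xi_n^-|\le e^{(-\lambda+o(1))|n|}$ and $|\chi_n|\le e^{(\lambda+o(1))|n|}$. It follows that $G:B_{3\sigma/2}\to B_\sigma$ is bounded. The map $Q:B_\sigma\to B_{3\sigma/2}$ is $C^1$, and it vanishes at $0$ together with its derivative. Under (2.2b) it is analytic near $0$.

The only Jacobi fields in $B_\sigma$ are the multiples of $\xi^-$. So in $B_\sigma$ equation (3.6) is equivalent to
$$v=v_0\xi^-+GQ(v).$$
By the implicit function theorem, the small solutions form a $C^1$ (or analytic) curve, parametrized by $v_0$ and tangent to $\xi^-$. This curve is the local unstable manifold. By Lemma 4 it contains all characteristics that arrive near $x_0$. Finally, $S_0'(y_0)=y_0-y_{-1}-c$. $\Box$

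**Proof of Theorem 1.** (a) Let $\mu$ be an ergodic minimizing law. Apply Lemma 5 at times $0$ and $1$, both to $S$ and to a stationary dual solution $R$. Near $(x_0,x_1)$ the defects $d_0$ and $d_0^*$ are non-negative $C^2$ functions of $(y_0,y_1)$, with mixed derivative $-1$. They vanish on curves tangent to $(\xi_0^-,\xi_1^-)$ and to $(\xi_0^+,\xi_1^+)$ respectively. So their Hessians are non-negative, have rank one, and have different kernels. Hence near $(x_0,x_1)$, for some random $\kappa>0$,
$$d_0+d_0^*\ge\kappa\big(|y_0-x_0|^2+|y_1-x_1|^2\big). \tag{3.7}$$

Both defects vanish on every Mather trajectory. Therefore $x$ is $\mu$-almost surely isolated in $M(V)$.

If $M(V)$ were infinite, its non-isolated points would form a non-empty compact equivariant set. This set would carry an ergodic minimizing law, contrary to what we have just proved. So $M(V)$ is finite. Its cardinality $N$ is constant by ergodicity.

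Every minimizing law is at most $N$ times the uniform law on $M(V)$. So there are finitely many ergodic minimizing laws, and the uniform law is a combination of them. Thus Lemmas 4 and 5 hold almost surely for all $N$ trajectories and at all times, with a common $\sigma$.

(b) There is a stationary sequence of radii $r_k>0$ with the following property. If a characteristic passes within $r_k$ of a Mather point $x_k$, then it lies on the local unstable manifold at time $k$, and $|y_n-x_n|\le e^{-\sigma(k-n)}$ for $n\le k$.

By the ergodic theorem, almost surely there is $\delta>0$ such that the times $k\le0$ with $r_k>\delta$ have positive density. By Lemma 2(iii) there is $m$ such that every characteristic is $\delta$-close to a Mather point at one of these times in $[-m,0]$. This proves (b).

(c) The same argument shows that every point $(y_0,y_0-y_{-1})$ of the graph lies on the image under (2.4) of a compact local unstable arc from a time in $[-m,0]$. There are finitely many such arcs.

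Moreover, $S_0(q)$ is the minimum of $S_k(y_k)+\sum_{k\le j<0}h_j(y_j,y_{j+1})$ over the trajectories that start on these arcs and end at $q$ modulo $1$. For analytic kicks $S_0$ is therefore subanalytic, and hence analytic outside a finite set [DM].

It remains to find the shocks. For each lift $x$ of a Mather trajectory, let $B(x)\subset\mathbb R$ be the set of endpoints $y_0$ of characteristics that are backward asymptotic to $x$. By (b), these sets form a locally finite closed cover of $\mathbb R$.

Distinct lifts are not asymptotic to each other, since the least distance between Mather points is a positive stationary sequence. By (3.1), the point $x_0$ therefore belongs to $B(x)$ only. The interval between two neighbouring Mather points is connected, so some interior point of it belongs to two of the sets. Two different characteristics arrive at this point, so it is a shock. $\Box$

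**Proof of the Corollary.** A solution that is free of shocks for all times is a global solution in which every point lies on a two-sided characteristic. This property is closed under limits of $(c,S)$. So the set of means $c$ for which such a solution exists is closed and $T$-invariant. By ergodicity it is almost surely equal to a fixed set.

For each $c$ in this set, the solutions with this property form a non-empty compact equivariant set. It carries a stationary solution, which has no shocks by (3.1). By Theorem 1(c), $c$ is exceptional. $\Box$

For Theorem 2 we need one more lemma. Let $S$ be a stationary solution, and let $R$ be either a stationary solution or a stationary dual solution. By Lemma 2(i), $S-R$ is constant along each Mather trajectory.

**Lemma 6.** *If with positive probability $S-R$ takes different values on two Mather trajectories, then $c$ is locked.*

**Proof.** Fix a typical realization for which the value on $x$ exceeds the value on $\tilde x$ by $D>0$. Extend $S$ and $R$ to real times by the Hopf–Lax formula, and interpolate paths linearly. Defects are then defined on all time intervals. They are additive and non-negative, and they vanish on Mather trajectories.

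On any interval, the $S$-defect minus the $R$-defect equals the decrease of $S-R$ along the path. So a piece of a path that goes from $x$ to $\tilde x$ has $S$-defect at least $D$. Each passage between two adjacent lifts of $x$ contains such a piece. Hence, for every path $y$,
$$\sum_{0\le k<n}d_k\ge D\big(|(y_n-y_0)-(x_n-x_0)|-2\big).$$

Take for $y$ a Mather trajectory for a rational mean $c'$. Divide by $n$ and let $n\to\infty$. Using the convexity of $\alpha$, we obtain
$$D\,|\rho(c')-\rho(c)|\le\alpha(c)-\alpha(c')+(c'-c)\rho(c')\le(c'-c)\big(\rho(c')-\rho(c)\big).$$
So $\rho(c')=\rho(c)$ whenever $|c'-c|<D$. $\Box$

**Proof of Theorem 2.** (a) Let $D(V)$ be the maximum of $\operatorname{osc}(S_0-\tilde S_0)$ over pairs of global solutions. Since $D(TV)\le D(V)$, it is almost surely a constant $D$.

A pair that is at distance $D$ at time $m$ is at distance $D$ at all earlier times. Letting $m\to\infty$ gives pairs at distance $D$ at all times. They form a compact equivariant set, so there is a stationary pair of this kind. For it, $\max(S_n-\tilde S_n)$ and $\min(S_n-\tilde S_n)$ do not depend on $n$.

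The function $S-\tilde S$ is non-increasing along characteristics of $\tilde S$. So a characteristic of $\tilde S$ that arrives at a maximum point consists of maximum points. By Lemma 2(iii) it comes arbitrarily close to the Mather set. Hence the maximum is attained on a Mather trajectory, and by symmetry so is the minimum. If $D>0$, there are at least two Mather trajectories, and $c$ is locked by Lemma 6. So $D=0$, and the global solution $S$ is unique.

Put $\delta_n(V)=\sup_{U_0\in\mathcal K}\operatorname{osc}(U_n-S_n)$. By compactness and uniqueness, $\delta_n(T^{-n}V)\to0$. So $\delta_n\to0$ in probability. The convergence is almost sure, because $\delta_n$ is non-increasing.

Every solution enters $\mathcal K$ after one step. For $U,S\in\mathcal K$, integration by parts gives $\|U'-S'\|_{L^2}^2\le4\operatorname{osc}(U-S)$. This proves (a).

(b) Now the solution $S$, the dual solution $R$ and the Mather trajectory $x$ are functions of $V$. Put $w_n=S_n-R_n$, normalized by $w_n(x_n)=0$. Let $U_0\in\mathcal K$, normalized by $\min(U_0-R_0)=0$. We bound $U_n-S_n$ from both sides, uniformly in $U_0$.

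*Upper bound.* Let $z$ be a forward characteristic of $R$ that starts at a zero of $U_0-R_0$. Then $U_m(z_m)\le R_m(z_m)$. By the reversed form of Theorem 1(b), $z_m$ is exponentially close to $x_m$ modulo $1$. The Lipschitz constant of $R_m$ is $o(m)$. Hence $(U_m-S_m)(x_m)\le C'e^{-\sigma m/2}$.

Let $n$ be a time at which the constant of Theorem 1(b) is at most a fixed large number $K$. Follow the characteristics of $S$ from time $n$ back to $m=\lfloor n/2\rfloor$. This gives
$$\max(U_n-S_n)\le C'e^{-\sigma m/2}+Ke^{-\sigma m}.$$
Such times $n$ have positive density, and the left side is non-increasing in $n$. So an exponential upper bound holds for all $n$.

*Lower bound.* Suppose that $\gamma=\max(S_n-U_n)>0$. Let $y$ be a characteristic of $U$ on $[0,n]$ that arrives at a maximum point. Put
$$A_k=\sum_{0\le j<k}d_j^*,\qquad D_k=\sum_{k\le j<n}d_j .$$
Split the sum in $U_n(y_n)\ge R_0(y_0)+\sum_{j<n}h_j(y_j,y_{j+1})$ at $j=k$. We obtain
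$$\gamma+A_k+D_k\le w_k(y_k),\qquad 0\le k\le n. \tag{3.8}$$

The function $w_k$ is $C^2$ near $x_k$. It vanishes there together with its derivative, by (3.1) and (3.2). Combine this with (3.7), the ergodic theorem and Lemma 2(iii). We find a non-random $K$ such that, for all large $n$, at least $n/2$ of the times $k<n$ are *good*, in the sense that
$$w_k(y_k)\le\min\{1,\ K(d_k+d_k^*)\}.$$

Put $\theta=1/(2K)$. At a good time, (3.8) shows that $d_k^*\ge\theta(\gamma+A_k)$ or $d_k\ge\theta(\gamma+D_k)$. So the non-decreasing sequence
$$\tau_k=\frac{\gamma+A_k}{\gamma+D_k}$$
grows by a factor of at least $1+\theta$ at each good time. By (3.8) we also have $\gamma\le\tau_k\le1/\gamma$ at good times. Comparing the first and the last good time gives $\gamma^2\le(1+\theta)^{1-n/2}$. $\Box$

**Proof of Theorem 3.** The proofs of Lemmas 1, 2(i) and 3 do not use the dimension. Neither does the fact that $S_n$ is differentiable along a two-sided characteristic, so that the preceding point is the only minimizer in (2.3).

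We use the invariance principle [AV, Theorem B], applied to the inverse cocycle, in the following form. Let $F_n=F(V_n)$ be diffeomorphisms of a compact manifold such that $F_n^{\pm1}$ have uniformly bounded derivatives. Let $(V_n,z_n)$ be stationary, with $z_{n+1}=F_n(z_n)$. If no Lyapunov exponent is positive, then the law of $z_0$ given $V$ depends only on $V_{<0}$.

Take for $F_n$ the map $(x_{n-1},x_n)\mapsto(x_n,x_{n+1})$ of $\mathbb T^{2d}$. By uniqueness of the minimizer, the step $x_0-x_{-1}$ is the only vector nearest to $c$ in its class modulo $\mathbb Z^d$. So nothing is lost by passing to $\mathbb T^{2d}$. If no exponent were positive, Lemma 3 would show that $c$ is exceptional. $\Box$

## 4. An Application

In this section the kicks are independent, so $Z$ is not random. If $c$ is exceptional, some Mather trajectory stays in $Z$ at all times.

**Example.** Toss a coin at each step to choose between $k\cos2\pi q$ and $k\sin2\pi q$, where $k\neq0$. Then $Z=\{3/8,7/8\}$, and the force on $Z$ has modulus $\sqrt2\pi|k|$. A sequence in $Z$ has second differences in $\frac12\mathbb Z$. So if $2\sqrt2\pi k\notin\mathbb Z$, no $c$ is exceptional, and almost surely every initial datum forms shocks in one of the two time directions. This holds for arbitrarily small $k$, although each kick alone then admits many smooth KAM solutions.

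**Theorem 4.** *(a) Let the kicks be independent and analytic, and suppose that $V_0'$ is not deterministic. Then $Z$ has a finite number $m$ of points. The conclusions of Theorem 1 hold unless $\rho(c)$ is a rational number with denominator at most $m^2$.*

*(b) Let $V_n=k_n\cos2\pi q$, where the $k_n$ are independent, identically distributed, integrable and not constant. Suppose that $2\rho(c)\notin\mathbb Z$. Then the conclusions of Theorem 1 hold. If the law of $k_0$ has infinite support, then $N=1$, and all solutions with mean $c$ converge exponentially to the unique global solution.*

**Proof.** (a) The set $Z$ lies in the zero set of a non-zero analytic function, so it is finite. For a trajectory in $Z$, equation (2.4) is a deterministic and reversible recursion for the pairs $(x_{n-1},x_n)\in Z^2$. These pairs therefore have a period $p\le m^2$. The steps $x_{n+1}-x_n$ are bounded and have $p$-periodic increments, so they are $p$-periodic. Thus $p\rho(c)=x_p-x_0\in\mathbb Z$ for every exceptional $c$.

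(b) Here $Z=\{0,\frac12\}$, and the force vanishes on $Z$. A trajectory in $Z$ has a constant step in $\frac12\mathbb Z$. So $c$ is not exceptional.

Now let the support be infinite. If $c$ is locked, replace it by an endpoint of the maximal interval on which $\rho=\rho(c)$. By Lemma 2(ii) this does not change $N$. So we may assume that $c$ is not locked.

By Theorem 2(a), the global solution $S$ and the global dual solution $R$ are unique. By Lemma 1, $S_0$ and $R_1-V_1$ are functions of $(k_n)_{n\ne0,1}$.

By Lemma 6, $w=S-R$ has one value on all Mather trajectories. This value is the minimum of $w_n$. Indeed, $w$ is non-decreasing along characteristics of $S$, and these converge backwards exponentially to the Mather set. Consequently every Mather pair $(x_0,x_1)$ minimizes
$$d_0+w_1(y_1)=S_0(y_0)+\tfrac12(y_1-y_0-c)^2-(R_1-V_1)(y_1)-k_0\cos2\pi y_0-k_1\cos2\pi y_1 .$$

Fix the other kicks, and let $E(k_0,k_1)$ be the minimum of the right side. The function $E$ is concave. It is globally subanalytic, because $S_0$ and $R_1-V_1$ are subanalytic on the circle. So its points of non-differentiability form a globally subanalytic set of dimension at most one. Such a set meets all but finitely many vertical lines in finite sets [DM]. Since the law of $k_0$ has infinite support, $E$ is differentiable at $(k_0,k_1)$ with positive probability.

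At such a point, all minimizers have the same values of $\cos2\pi y_0$ and $\cos2\pi y_1$. Suppose that $x$ and $\tilde x$ are distinct Mather trajectories. By (3.1) their positions differ modulo $1$ at all times. Hence $x_0+\tilde x_0$ and $x_1+\tilde x_1$ are integers. The force is odd, so (2.4) gives $x_n+\tilde x_n=a+bn$ with integers $a,b$. Then $2\rho(c)=b$, a contradiction.

So $N=1$, and Theorem 2(b) applies. $\Box$

## 5. Open questions

1. For kicks with finitely many values we have proved that $N$ is finite, but have not determined it. For independent analytic kicks and non-exceptional $c$, does $N>1$ require a common symmetry of the kicks?

2. Theorem 3 gives only one positive exponent. Which condition on an arbitrary law of kicks on $\mathbb T^d$ makes all the exponents non-zero?

3. Lemma 3 uses the fact that a kick does not change the position of a particle. What is the correct definition of the exceptional case for forces that act continuously in time?
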